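# Tests of SU(3) flavor symmetry within a single decay mode: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sahoo, Sinha and Deshpande proposed to measure SU(3) flavor breaking by comparing the six sextants of one Dalitz plot. We determine when a test of this kind exists in charmless $B$ decays and hadronic $D$ decays. For three octet pseudoscalars, exact SU(3) leaves the distribution of every mode arbitrary, apart from isospin constraints in $B_s\to\pi^+\pi^-\pi^0$ and $D_s^+\to\pi^+\pi^0\eta$. In particular, the proposed sextant equalities do not follow from the symmetry. We then allow any number of pions and kaons and any asymmetry linear in the event distribution. Exactly one kinematically allowed mode has an asymmetry that SU(3) forces to vanish, namely $D^0\to K^+K^-\pi^+\pi^-$. For this mode we construct the test at physical masses and find the exact range of SU(3) breaking compatible with a measured distribution. The bound needs neither an amplitude model nor an expansion in the breaking.

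## I. Introduction

Flavor SU(3) is one of the few tools that relate nonleptonic decays of heavy mesons without a model of hadronization. Its usefulness depends on how badly it is broken, and this must be learned from data. A measurement made within one decay mode is especially attractive, because branching fractions, production rates and overall CKM factors drop out.

Most existing tests compare different modes. Three-body $B$ amplitudes have been decomposed under permutations of the final mesons [1,2], as Zemach did for three pions [3]. Relations among modes are known for the fully symmetric and fully antisymmetric components [4,5], and symmetry-breaking corrections have been studied [6]. Isolating these components requires an amplitude analysis. For charm, Gavrilova, Grossman, Papiri and Schacht obtained a sum rule among rates whose corrections are of second order in $U$-spin breaking [7], and $U$-spin sum rules can now be generated automatically [8]. Within a single mode, exchange symmetries are known to follow from isospin in special cases, for example under penguin dominance [9].

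Sahoo, Sinha and Deshpande [10] proposed a general single-mode test. They argued that exact SU(3) makes alternate sextants of the Dalitz plot identical in seven $B$ and $D$ decays. They then assigned departures from this pattern to the breaking of isospin, $U$-spin and $V$-spin.

Here we show that their pattern does not follow from SU(3), and we determine what does. The amplitudes of mixed permutation symmetry omitted in Ref. [10] are well known [1,3]. To our knowledge, the new results are the classification of all three-body modes, the uniqueness of $D^0\to K^+K^-\pi^+\pi^-$ at all multiplicities, and the optimal estimate of the breaking in that mode.

Section II A sets up the notation. Section II B treats three-body decays, and Sec. II C treats arbitrary numbers of pions and kaons. Section II D develops the surviving test. We conclude in Sec. III. The part of the proof that concerns neutral pions is in the Appendix.

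## II. The method

### A. General considerations

We consider charmless decays of $B^+,B^0,B_s$ and hadronic decays of $D^0,D^+,D_s^+$ at first order in the Standard Model weak interaction. Conjugate decays behave in the same way. Neutral kaons and neutral parents are flavor eigenstates, and $\eta$ denotes the octet state. Charm decays are Cabibbo favored (CF), singly suppressed (SCS) or doubly suppressed (DCS). In SCS decays we neglect $V_{cb}^*V_{ub}$, whose relative size is about $10^{-3}$. As in Ref. [10], only flavor and Bose symmetry are imposed, so reduced matrix elements are arbitrary functions of the momenta.

Let $E_{qq'}$ be the $3\times3$ matrix with a single entry 1, in row $q$ and column $q'$. The six *flavored* mesons are
$$\pi^+=E_{ud},\qquad K^+=E_{us},\qquad K^0=E_{ds},$$
and their transposes. The diagonal mesons are
$$\pi^0=\mathrm{diag}(1,-1,0),\qquad \eta=\mathrm{diag}(1,1,-2).$$
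We write $h$ for either diagonal meson and $h_q$ for its entries. Normalizations are common to all amplitudes of a mode and are dropped.

The weak operator and the spectator supply two quark indices and two antiquark indices, which we call *legs*. For thirteen of the fifteen transitions, these amount to a quark leg $a$, an antiquark leg $b$ and a diagonal matrix $X$, listed in Table I. Here $X=E_{qq}$ stands for a further pair of legs $q,\bar q$, and $Z=E_{ss}-E_{dd}$.

**Table I.** Flavor structure of the transitions.

| Decay | $(a,b)$ | $X$ |
|---|---|---|
| $B^+$, $\Delta S\neq0$ | $(u,s)$ | $E_{uu}$ |
| $B^+$, $\Delta S=0$ | $(u,d)$ | $E_{uu}$ |
| $B^0$, $\Delta S\ne0$; $D^0$, DCS | $(d,s)$ | $E_{uu}$ |
| $B_s$, $\Delta S=0$; $D^0$, CF | $(s,d)$ | $E_{uu}$ |
| $D^+$, DCS | $(u,s)$ | $E_{dd}$ |
| $D_s^+$, CF | $(u,d)$ | $E_{ss}$ |
| $D^+$, SCS | $(u,d)$ | $Z$ |
| $D_s^+$, SCS | $(u,s)$ | $Z$ |
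| $B^0$, $\Delta S=0$ | $(u,u)$ | $E_{dd}$ |
| $B_s$, $\Delta S\neq0$ | $(u,u)$ | $E_{ss}$ |
| $D^0$, SCS | $(u,u)$ | $Z$ |

The other two transitions have legs $(u,s;\bar d,\bar d)$ for CF $D^+$ decays and $(u,d;\bar s,\bar s)$ for DCS $D_s^+$ decays.

A *contraction* joins the indices of the legs and mesons in pairs. Contractions are the usual quark-line diagrams [11], and they span the SU(3) invariants [12]. Penguin operators in $B$ decays give no further contractions, since the quark charge matrix is $E_{uu}-\frac13\mathbb 1$. We use the abbreviations
$$[1X23]_{ab}=(M_1XM_2M_3)_{ab},\qquad \langle X12\rangle=\mathrm{Tr}(XM_1M_2),$$
and so on. An empty string $[\,]_{uu}=1$ is left unwritten.

Fix a mode with $n\ge3$ mesons. An *ordering* $m=(M_1,\dots,M_n)$ assigns its mesons to the momenta $p_1,\dots,p_n$. For three distinct mesons, the six orderings are the corresponding points of the six sextants. The general symmetric amplitude is
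$$A(m;p)=\sum_T\sum_{\sigma\in S_n}F_T(p_{\sigma1},\dots,p_{\sigma n})\,T(M_{\sigma1},\dots,M_{\sigma n}),\tag{1}$$
where $T$ runs over contractions and the $F_T$ are arbitrary.

If the $F_T$ are concentrated near one generic configuration, only one permutation contributes there. Hence the amplitudes of the different orderings can form any vector in
$$W=\mathrm{span}\{\,m\mapsto T(m)\,\}.$$
This vector can be chosen independently at configurations not related by a permutation.

We say that an element of $W$ *isolates* if it is nonzero on exactly one ordering. Equation (1) then reproduces the arbitrary function $F$, symmetrized over identical mesons, and we call the mode *free*. Polynomial $F$ correspond to local interactions. Thus every continuous amplitude of a free mode is a uniform limit of amplitudes from local SU(3)-symmetric interactions.

### B. Decay modes with three mesons

We begin with $B^+\to K^0\pi^0\pi^+$, the main example of Ref. [10]. Take the penguin contraction $[123]_{us}$. It equals $+1$ on $(\pi^0,\pi^+,K^0)$, equals $-1$ on $(\pi^+,\pi^0,K^0)$, and vanishes on the other orderings. With $F=(p_2+p_3)^2$, Eq. (1) gives
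$$A=m^2_{K^0\pi^+}-m^2_{K^0\pi^0}.\tag{2}$$

In the polar coordinates of Ref. [10], the density is proportional to $r^2\sin^2\theta$. It differs between alternate sextants, although SU(3) is exact.

The argument of Ref. [10] expands the amplitude in functions that are even or odd under each of two exchanges. These exchanges do not commute, so the expansion misses the two-dimensional representation of $S_3$. The amplitude (2) lies entirely in that representation.

The general situation is as follows.

**Theorem 1.** *Every decay of a $B$ or $D$ meson into three octet pseudoscalars is free, with two exceptions.*

*(i) In $D_s^+\to\pi^+\pi^0\eta$, the only constraint is that the amplitude is odd under $\pi^+\leftrightarrow\pi^0$.*

*(ii) In $B_s\to\pi^+\pi^-\pi^0$, let $a_k,a'_k$ be the moduli of the two amplitudes in which the $\pi^0$ has momentum $p_k$. Six moduli are compatible with SU(3) if and only if*
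$$\max_k|a_k-a_k'|\le\min_k(a_k+a_k').\tag{3}$$

*Both constraints follow from isospin alone.*

*Proof.* We list the final states allowed by flavor conservation and give an isolating element for each. Note that $\langle Xh\rangle\ne0$ for all $X$ in Table I and both $h$, except when $X=E_{ss}$ and $h=\pi^0$.

**Transitions with $a\neq b$.** Let $e$ be the third flavor. Contractions without $X$ are available: multiply by $\mathrm{Tr}\,X=1$, or put $Z$ at the end of the open string.

1. *$E_{ab}$ and a flavored particle–antiparticle pair.* The contraction $[123]_{ab}$ isolates. For the three possible pairs, the unique flavor sequences are $a\to b\to a\to b$, $a\to e\to a\to b$ and $a\to b\to e\to b$.

2. *$E_{ae},E_{eb},h$.* The contraction $\langle X1\rangle[23]_{ab}$ isolates whenever $\langle Xh\rangle\neq0$. The remaining mode is $D_s^+\to K^+\bar K^0\pi^0$, for which $[12X3]_{ud}$ isolates $(\pi^0,K^+,\bar K^0)$.

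3. *$E_{ab},h,h$.* The contraction $\langle12\rangle[3]_{ab}$ isolates.

4. *$E_{ab},\pi^0,\eta$ with $X\ne E_{ss}$.* Here $\langle X\pi^0\eta\rangle\neq0$. So $\langle X12\rangle[3]_{ab}$ and its permutations span all functions even under $\pi^0\leftrightarrow\eta$. The odd part of $[123]_{ab}$ is supported on the two orderings with $E_{ab}$ in the middle. It is proportional to $\pi^0_a\eta_b-\eta_a\pi^0_b=\pm2$. Adding a suitable even function gives an isolating element.

5. *$E_{ab},\pi^0,\eta$ with $X=E_{ss}$.* This is $D_s^+\to\pi^+\pi^0\eta$. The pions have isospin 1, so the amplitude is odd under their exchange. The contraction $\langle X1\rangle[23]_{ud}$ and its permutations span all three odd functions. This proves (i).

**Transitions with $a=b=u$.**

1. *Three flavored mesons.* They are $E_{uf},E_{fg},E_{gu}$ with $\{f,g\}=\{d,s\}$. At least one of $[1X23]_{uu}$ and $[12X3]_{uu}$ is nonzero, and it isolates.

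2. *$K^+K^-h$ or $\pi^+\pi^-h$.* The contraction $\langle X1\rangle[23]_{uu}$ isolates, except in $B_s$ decays with $h=\pi^0$. For $B_s\to K^+K^-\pi^0$, the contraction $[1X23]_{uu}$ isolates. The mode $B_s\to\pi^+\pi^-\pi^0$ is treated below.

3. *$K^0\bar K^0h$.* The contraction $[1]_{uu}\langle X23\rangle$ isolates for $X=E_{dd}$ or $E_{ss}$. For $X=Z$ it is odd in the kaons, while $\langle Z1\rangle\langle23\rangle$ is even. Both have $h$ in position 1, so a combination isolates.

4. *Three diagonal mesons.* Since $\langle\pi^0\eta\rangle=0$, the contraction $\langle X\rangle[1]_{uu}\langle23\rangle$ isolates for $X\neq Z$. For $X=Z$, use $\langle Z1\rangle\langle23\rangle$.

In $B_s\to\pi^+\pi^-\pi^0$ the final isospin is 0 or 1. Three isovectors contain these once and three times, so $\dim W\le4$. The contraction $\langle X\rangle\langle123\rangle$ and the permutations of $\langle X\rangle[1]_{uu}\langle23\rangle$ give the amplitudes $x_k\pm c$, with four arbitrary complex numbers $x_1,x_2,x_3,c$.

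Given moduli are therefore attained exactly when some $|c|$ satisfies
$$|a_k-a_k'|\le2|c|\le a_k+a_k'\qquad(k=1,2,3).$$
This is Eq. (3).

**The two remaining transitions.** Write the legs as $(f,g;\bar b,\bar b)$ and use the contraction $[12]_{fb}[3]_{gb}$.

1. *$E_{fg},E_{gb},E_{gb}$, for either naming of $f$ and $g$.* The contraction isolates.

2. *$E_{fb},E_{gb},h$.* Name the legs so that $s\in\{f,b\}$. The contraction equals $h_f$ on $(h,E_{fb},E_{gb})$, equals $h_b$ on $(E_{fb},h,E_{gb})$, and vanishes otherwise. For both diagonal mesons $h_f^2\ne h_b^2$. A combination with its image under $1\leftrightarrow2$ therefore isolates. ∎

All seven decays proposed in Ref. [10] are free. Their sextant asymmetries cannot be repaired by choosing other functions of the same distribution, because every distribution is compatible with exact SU(3).

### C. Decay modes with any number of pions and kaons

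A linear asymmetry is the average of a real weight $w$ over the events. We take $w$ bounded and symmetric in identical particles. We call it a *null weight* if
$$\int w\,|A|^2\,d\Phi=0\tag{4}$$
for every amplitude (1), where $d\Phi$ is phase space in the symmetry limit. This covers comparisons of arbitrary regions, as well as angular moments.

The reflection $d\leftrightarrow s$ interchanges
$$K^+\leftrightarrow\pi^+,\qquad K^-\leftrightarrow\pi^-,\qquad K^0\leftrightarrow\bar K^0.$$
Let $\tilde m$ be obtained from an ordering $m$ by these replacements, with any $\pi^0$ left in place.

**Theorem 2.** *Let a $B$ or $D$ meson decay into $n\geq3$ pions and kaons. A nonzero null weight exists if and only if the parent is $D^0$, there is no $\pi^0$, and the final state is invariant under $d\leftrightarrow s$. The null weights are then exactly those odd under $m\to\tilde m$. At physical masses, the only such mode is*
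$$D^0\to K^+K^-\pi^+\pi^-.$$

*Proof.* Concentrate the $F_T$ near a generic configuration, and let $w_m$ be the weight of ordering $m$ there. Equation (4) gives $\sum_m w_m|V(m)|^2=0$ for all $V\in W$, at almost every configuration. Contractions are real, so by polarization this is equivalent to
$$\sum_m w_m\,T(m)\,T'(m)=0\quad\text{for all contractions }T,T'.\tag{5}$$
To prove $w_m=0$, it suffices to find $T,T'$ whose product is nonzero only on $m$.

**Construction.** A contraction consists of lines. Each runs from a *tail*, which is a quark leg or a column index, to a *head*, which is an antiquark leg or a row index. Its value is a sum, over flavors assigned to the lines, of products of matrix entries. For SCS decays we use only the legs $a,b$ and insert $Z$ afterwards. For all other decays we use all four legs.

Fix $m$ and set its neutral pions aside. Every remaining tail and head has a definite flavor. By flavor conservation, each flavor $q$ has equally many tails $t_1,\dots,t_k$ and heads $v_1,\dots,v_k$. We call these the *$q$-class*. In each class draw
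$$T:\ t_i\to v_i,\qquad\qquad T':\ t_{i+1}\to v_i\quad(t_{k+1}=t_1).\tag{6}$$
The lines of $T$ and $T'$ together connect the whole class.

For SCS decays of $D^+$ and $D_s^+$, put $Z$ at the end of the open string. For those of $D^0$, put it on a $d$ or $s$ line. Such a line exists unless all the mesons are $\pi^0$. In that case there is only one ordering, and $\langle Z1\rangle[2\cdots n]_{uu}\neq0$ excludes a null weight.

The Appendix shows how to reinsert the neutral pions so that $T(m)T'(m)\neq0$ and the following property holds:

> Any ordering $m'$ of the same mode with $T(m')T'(m')\ne0$ has its neutral pions in the same positions as $m$.

The only modes not covered in this way are CF decays of $D_s^+$ into pions alone. They are settled directly in the Appendix.

**Rigidity.** Consider such an $m'$. Its other positions carry flavored mesons. A flavored meson has only one nonzero entry, so its indices take the same values in $T$ and $T'$. The diagonal insertions do not change the flavor of a line. Since each class is connected, all its members have one common flavor in $m'$.

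A class containing a leg keeps its original flavor. Except in SCS decays of $D^0$, the legs include at least two flavors. The third class must then keep its flavor too, because $m$ and $m'$ contain the same number of indices of each flavor. Hence $m'=m$, and Eq. (5) gives $w_m=0$.

**SCS decays of $D^0$.** Only the $u$-class is fixed by a leg. The same counting shows that the other two classes keep their flavors or exchange them. Thus $m'$ is $m$ or $\tilde m$. If $\tilde m$ belongs to a different mode, then $w_m=0$.

Otherwise, put any neutral pions on $u$ lines, using the first placement in the Appendix. Both $T$ and $T'$ change sign under $m\to\tilde m$, because each has $Z$ on a $d$ or $s$ line. Equation (5) gives
$$w_m+w_{\tilde m}=0.\tag{7}$$

If neutral pions are present, we can instead put them and $Z$ in a separate trace in $T$, using the second placement in the Appendix. Then $T$ is even and $T'$ is odd. This gives $w_m-w_{\tilde m}=0$, so $w=0$.

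If there is no $\pi^0$, the reflection fixes the $u$ legs and sends $Z$ to $-Z$. Every contraction then satisfies $T(\tilde m)=-T(m)$, so Eq. (7) is also sufficient for a null weight.

**Kinematics.** An invariant final state has zero strangeness, and its multiplicities obey
$$n_{K^+}=n_{\pi^+}=n_{K^-}=n_{\pi^-},\qquad n_{K^0}=n_{\bar K^0}.$$
Since $m_{D^0}<4m_K$, the possibilities are $K^+K^-\pi^+\pi^-$ and the two-body state $K^0\bar K^0$. ∎

Theorem 2 does not exclude inequalities. For example, in $B^+\to K^+K^+\pi^+K^-\pi^-$ the final state has $U=\frac12$. The component symmetric in the positive mesons and antisymmetric in the negative ones has $U=\frac32$ and must vanish. This is a signed sum of six amplitudes of the same mode, so none of their moduli can exceed the sum of the other five.

### D. Decay mode with final state $K^+K^-\pi^+\pi^-$

The relation $A(\tilde m)=-A(m)$ is an instance of the familiar $U$-spin reflection [7,13]. It is the only SU(3) constraint on this mode. Indeed, $[1Z234]_{uu}$ equals $+1$ on $(K^+,K^-,\pi^+,\pi^-)$, equals $-1$ on its reflection, and vanishes otherwise. Hence every odd function is an SU(3)-symmetric amplitude.

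At physical masses, exchanging a kaon and a pion momentum does not preserve phase space. The difficulty of matching points between symmetry-related distributions is emphasized in Ref. [14]. We handle it with the momentum rescaling of Kleiss, Stirling and Ellis [15].

In the $D^0$ rest frame write
$$\mathbf p_i=\xi\,\mathbf x_i,\qquad \sum_i\mathbf x_i=0,\qquad\sum_i|\mathbf x_i|=1.$$
Every shape $x=(\mathbf x_1,\dots,\mathbf x_4)$ determines a unique $\xi>0$ through
$$\sum_iE_i=m_{D^0},\qquad E_i=\sqrt{m_i^2+\xi^2\mathbf x_i^2},$$
because the sum increases with $\xi$. The space of shapes is independent of the masses.

Define the mirror point $\tilde x$ by
$$\mathbf x_{K^+}\leftrightarrow\mathbf x_{\pi^+},\qquad\mathbf x_{K^-}\leftrightarrow\mathbf x_{\pi^-}.$$
This is an involution of the whole physical phase space. It reduces to the plain exchange of momenta when $m_K=m_\pi$.

We have $\prod_i d^3p_i\,\delta^3(\sum_i\mathbf p_i)=\xi^8d\xi\,d\nu(x)$, with $d\nu$ invariant under permutations. Integrating the energy delta function gives
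$$d\Phi\propto J(x)\,d\nu(x),\qquad J=\frac{\xi^9}{E_1E_2E_3E_4\,\sum_i\mathbf p_i^2/E_i}.\tag{8}$$

Give each efficiency-corrected event the weight $[J(x)+J(\tilde x)]/[2J(x)]$. The weighted events are distributed as $f\,d\mu$, where
$$d\mu=\tfrac12[J(x)+J(\tilde x)]\,d\nu,\qquad f=\frac{|A|^2}{\|A\|^2},\qquad\|A\|^2=\int|A|^2d\mu.$$
The measure $d\mu$ is mirror symmetric.

We quantify the breaking by the relative distance from the physical amplitude to the nearest symmetric one:
$$\epsilon=\min_{A_0(\tilde x)=-A_0(x)}\frac{\|A-A_0\|}{\|A\|}.\tag{9}$$
This definition uses the above matching of points. It includes all sources of breaking, among them the displacement of resonance bands.

**Theorem 3.** *Let*
$$\beta=\int\sqrt{f(x)f(\tilde x)}\,d\mu$$
*be the Bhattacharyya overlap [16] of the distribution with its mirror image. Then*
$$\frac{1-\beta}{2}\le\epsilon^2\le\frac{1+\beta}{2},\tag{10}$$
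*and no smaller interval follows from $f$. For any partition into bins, let $P_i$ and $\tilde P_i$ be the weighted event fractions in bin $i$ and in its mirror image. Then*
$$\epsilon^2\ge\frac14\sum_i\Big(\sqrt{P_i}-\sqrt{\tilde P_i}\Big)^2.\tag{11}$$

*Proof.* Even and odd functions are orthogonal with respect to $d\mu$. The minimum in Eq. (9) is therefore the norm of the even part of $A$, divided by $\|A\|$. Hence
$$\epsilon^2=\frac12+\frac{\mathrm{Re}\int A^*(x)A(\tilde x)\,d\mu}{2\|A\|^2}.$$
The integral has modulus at most $\beta\|A\|^2$, which proves Eq. (10).

For sharpness, split phase space into two mirror halves, up to a set of measure zero. Take $A=\sqrt f$ on one half and $A=e^{i\varphi}\sqrt f$ on the other. Then $\epsilon^2=(1+\beta\cos\varphi)/2$, which covers the interval. Smooth amplitudes approximate these arbitrarily well in norm.

Finally, the Cauchy–Schwarz inequality in each bin gives $\beta\le\sum_i(P_i\tilde P_i)^{1/2}$. Inserting this in Eq. (10) gives Eq. (11). ∎

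The simplest application is a counting asymmetry. Let $N_>$ and $N_<$ be the weighted numbers of events in which $|\mathbf p_{K^+}|+|\mathbf p_{K^-}|$ is larger or smaller than $|\mathbf p_{\pi^+}|+|\mathbf p_{\pi^-}|$. These regions are mirror images of each other, so
$$\mathbb A=\frac{N_>-N_<}{N_>+N_<},\qquad \epsilon^2\ge\frac{1-\sqrt{1-\mathbb A^2}}{2}\ge\frac{\mathbb A^2}{4}.\tag{12}$$
Refining the bins can only strengthen the lower bound.

The asymmetry also has a definite meaning in an expansion in $\Delta m=m_s-m_d$. Relabeling $d\leftrightarrow s$ gives
$$A_{\Delta m}(\tilde x)=-A_{-\Delta m}(x).$$
Both $\mathbb A$ and the local asymmetry $[f(x)-f(\tilde x)]/[f(x)+f(\tilde x)]$ are therefore odd in $\Delta m$. Where the expansion converges, they measure first-order breaking with no second-order term. This is the counterpart of the parity argument in Ref. [7]. Equations (10)–(12) do not rely on the expansion.

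## III. Conclusion

We have determined when flavor and Bose symmetry alone give a test within one $B$ or $D$ decay mode. No three-body Dalitz plot of octet pseudoscalars tests more than isospin, and the seven decays proposed in Ref. [10] are unconstrained. Among all decays into three or more pions and kaons, exactly one has a null asymmetry linear in the events. In that mode, $D^0\to K^+K^-\pi^+\pi^-$, Eq. (10) gives the best model-independent estimate of the breaking that its distribution allows.

Dynamical input, such as penguin dominance or a resonance model, can add constraints to those found here. We have not classified inequalities for four or more mesons, or final states defined by $K_S$ and $K_L$. We have also made no comparison with data. The mode $D^0\to K^+K^-\pi^+\pi^-$ has been studied in detail by LHCb [17] and BESIII [18], and Eqs. (11) and (12) can be evaluated on those samples without an amplitude fit.

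## Appendix: Neutral pions in the proof of Theorem 2

Let $z_1,\dots,z_r$, with $r\ge1$, be the positions of the neutral pions in $m$. Let $m'$ be an ordering of the same mode with $T(m')T'(m')\neq0$.

In each contraction, insert $z_1,\dots,z_r$ consecutively in a $u$ or $d$ line. Put them next to a chosen head or tail, with $z_1$ nearest to it. The contraction remains nonzero on $m$. Suppose that the flavors of the two chosen ends are known in $m'$, and that these ends are of one of two types:

- **Type I:** a $u$ tail and a $u$ head.
- **Type II:** two tails of different flavors, or two heads of different flavors.

The meson at $z_1$ in $m'$ cannot be flavored. In type I its row and column indices would be equal. In type II one of its indices would take two values. It is therefore a $\pi^0$ and passes both flavors on to $z_2$. By induction every $z_i$ carries a $\pi^0$. There are no others, because $m'$ belongs to the same mode. It remains to supply suitable ends.

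### 1. Ends supplied by the legs

All $B$ decays and all $D^0$ decays have legs $u$ and $\bar u$, which are of type I. This is the first placement used for $D^0$ in the text. The DCS decays of $D^+$ and $D_s^+$ have quark legs $u$ and $d$, which are of type II.

For any SCS decay there is a second placement. In $T$, put $Z$ and the neutral pions in the separate factor $\langle Zz_1\cdots z_r\rangle$, which is nonzero on $m$. In $T'$, put the neutral pions next to the $u$ quark leg. The row index of $z_1$ is $d$ or $s$ in $T$ and $u$ in $T'$, so the type II argument applies.

### 2. CF decays of $D^+$ and $D_s^+$ with kaons

These include all CF decays of $D^+$. The $s$-class contains a leg, and no $\pi^0$ is inserted on its lines. Since $\pi^0$ has no $s$ entry, any position that receives an $s$ index holds a kaon in $m'$. It has that index in both contractions. By connectedness, the entire $s$-class keeps its flavor, whatever happens at the $z_i$.

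We are free to number the heads and tails in Eq. (6). There are three cases.

1. *There is a $\bar K^0$, at position $y$.* Join $y$ to a $\bar d$ leg in $T$. Then $y$ holds a $\bar K^0$ in $m'$. Use the $u$ leg in $T$ and the $d$ tail of $y$ in $T'$.

2. *There is a $K^+$, at position $y$.* Join the $u$ leg to $y$ in $T$. Then $y$ holds a $K^+$ in $m'$. Use a $\bar d$ leg in $T$ and the $u$ head of $y$ in $T'$.

3. *There is neither.* The strangeness is $0$ or $-1$, so there is a $K^-$, at position $y$. The $u$ leg needs a $u$ head, so there is a $\pi^+$, at position $x$. Number the classes so that $T$ contains $[x]_{ud}$ and $T'$ joins $y$ to $x$. Then $T$ forces a $\pi^+$ at $x$, and $T'$ forces a $K^-$ at $y$. Use the $u$ tail of $y$ in $T$ and the $d$ tail of $x$ in $T'$.

In each case the ends are of type II. The lines used to identify $x$ and $y$ carry no insertion, so the argument is not circular.

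### 3. CF decays of $D_s^+$ into pions

Join the two strange legs to each other. Let the $\pi^+$ positions be $x_0,\dots,x_k$ and the $\pi^-$ positions be $y_1,\dots,y_k$. For even $r$, let $\Pi$ be a product of two-meson traces pairing the neutral pions, and take
$$T=[x_0]_{ud}\,\langle y_1x_1\rangle\cdots\langle y_kx_k\rangle\,\Pi,$$
$$T'=\langle x_0y_1\rangle\cdots\langle x_{k-1}y_k\rangle\,[x_k]_{ud}\,\Pi.$$
Their product fixes the mesons at $x_0,y_1,x_1,\dots,x_k$ in succession. The remaining mesons must be neutral, so $w_m=0$.

For odd $r$, leave one neutral pion $z$ out of $\Pi$ and replace $x_k$ by $x_kz$ in both contractions. The product now fixes every position except $(x_k,z)$, which can hold $(\pi^+,\pi^0)$ or $(\pi^0,\pi^+)$. Both contractions are odd under this exchange. Equation (5) therefore gives $w_m=-w_{m'}$ whenever $m$ and $m'$ differ by exchanging a $\pi^+$ and a $\pi^0$.

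Since $n\ge3$, some three positions hold $\pi^+\pi^+\pi^0$ or $\pi^+\pi^0\pi^0$. Any two of their three arrangements differ by such an exchange. Three exchanges return to $m$, so $w_m=-w_m=0$. This completes the proof of Theorem 2.
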